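# The Dixmier–Moeglin equivalence for connected Hopf algebras and Poisson algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell, León Sánchez and Moosa proved a differential Dixmier–Moeglin equivalence for $D$-groups. They deduced the classical equivalence for one-step Hopf Ore extensions of commutative Hopf algebras. We extend both results. The differential equivalence holds for every subset of a finite-dimensional Lie algebra of vector fields on an algebraic group, provided this Lie algebra contains the right-invariant fields. In particular, it holds for every Poisson algebraic group. The classical equivalence holds for every Hopf algebra of finite Gelfand–Kirillov dimension whose coradical lies in a normal commutative affine Hopf subalgebra that is a domain. In particular, it holds for all connected Hopf algebras of finite Gelfand–Kirillov dimension.

## 1. Introduction

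Throughout, $k$ is an algebraically closed field of characteristic zero.

A prime ideal $P$ of a noetherian $k$-algebra $H$ is *rational* if the Goldie quotient ring of $H/P$ has centre $k$. It is *locally closed* if it differs from the intersection of the primes strictly containing it. The algebra satisfies the *Dixmier–Moeglin equivalence* (DME) if its rational, primitive and locally closed primes coincide.

There is a differential analogue. Let $\mathcal D$ be a set of vector fields on a variety, and call a closed subset *stable* if these fields are tangent to it. An irreducible stable subvariety $V$ is:

- *rational* if $k(V)^{\mathcal D}=k$;
- *primitive* if some point of $V$ lies in no proper stable closed subset of $V$;
- *locally closed* if $V$ has a largest proper stable closed subset.

Locally closed implies primitive, and primitive implies rational ([BLM, §2], [LL, §3]). The *$\mathcal D$-DME* says that the three conditions are equivalent. For Hamiltonian vector fields it is called the *Poisson DME*. Each of these equivalences can fail [BLLM].

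### Previous results

The DME holds for enveloping algebras of finite-dimensional Lie algebras, by Dixmier [Di] and Moeglin [Moe]; see [IS] for general fields. It also holds for many quantum coordinate rings [GL]. Bell and Leung [BL] conjectured it for all affine noetherian complex Hopf algebras of finite Gelfand–Kirillov (GK) dimension, and proved the cocommutative case. Later work treats the Drinfeld double of the Jordan plane [BS] and a converse for group algebras [BBS]. The conjecture is open for pointed Hopf algebras [BBS, AHV].

Bell, León Sánchez and Moosa [BLM] proved the $\mathcal D$-DME for a single multiplicative vector field on an algebraic group (their Theorem A). They also allowed a twist by a character when the group is affine. They deduced the DME for Hopf Ore extensions $R[x;\sigma,\delta]$ of commutative affine Hopf domains (their Theorem B2). They describe iterated Hopf Ore extensions as beyond their methods.

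Launois and León Sánchez [LL] treated several derivations on commutative affine groups. They obtained the Poisson DME for *cocommutative* affine Poisson–Hopf algebras and asked whether cocommutativity can be removed.

### New results

**Theorem A.** *Let $G$ be an algebraic group, and let $\mathfrak d$ be a finite-dimensional Lie algebra of regular vector fields on $G$ containing the right-invariant fields. Then the $\mathcal D$-DME holds for every subset $\mathcal D\subseteq\mathfrak d$.*

**Corollary A1.**

1. *The $\mathcal D$-DME holds for any family of multiplicative vector fields on an algebraic group, commuting or not. It also holds for a twisted $D$-group.*
2. *Every connected Poisson algebraic group satisfies the Poisson DME.*

Part (1) contains Theorem A of [BLM]. Part (2) answers the question of [LL].

A Hopf subalgebra is called *normal* here if it is stable under the adjoint action $h\cdot x=h_{(1)}xS(h_{(2)})$.

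**Theorem B.** *Let $H$ be a Hopf algebra of finite GK dimension. Suppose that its coradical lies in a normal Hopf subalgebra $C$ which is a commutative affine domain. Then $H$ is noetherian and satisfies the DME.*

Recall that a Hopf algebra is *connected* if its coradical is $k$.

**Corollary B1.** *The following algebras satisfy the DME.*

1. *Every connected Hopf algebra of finite GK dimension. This includes every iterated Hopf Ore extension $k[x_1][x_2;\sigma_2,\delta_2]\cdots[x_n;\sigma_n,\delta_n]$ in the sense of [BOZZ].*
2. *Every Hopf algebra of finite GK dimension having a connected Hopf quotient whose coinvariants form a normal Hopf subalgebra that is a commutative affine domain.*
3. *Every smash product $H\#k\Gamma$, where $H$ is as in Theorem B and $\Gamma$ is a finitely generated nilpotent-by-finite group acting by automorphisms that preserve a finite-dimensional generating subspace.*

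Part (1) goes beyond the Dixmier–Moeglin theorem, since such Hopf algebras need not be enveloping algebras even as algebras [BGZ]. Section 7 explains how Theorem B2 of [BLM] follows. We do not prove the full Bell–Leung conjecture.

To prove Theorem B, we use a Drinfeld associator to describe certain Yetter–Drinfeld modules over $H$ as modules over a finite-dimensional Lie algebra $\mathfrak d$ (§4). A suitable ideal of $\mathfrak d$ (§5) gives an algebra of invariants $E$ that detects the ideals of $H/P$ (§6). Theorem A controls a central subalgebra $Z$ of $E$. Over the fraction field of $Z$, the algebra $E$ is a quotient of an enveloping algebra, and Moeglin's theorem applies (§3).

## 2. Proof of Theorem A

In characteristic zero, intersections of stable closed sets are stable. So are their preimages and the closures of their images under morphisms that intertwine the vector fields.

Let $V\subseteq G$ be irreducible, stable and rational. After a left translation and restriction to a component, we may assume that $G$ is connected. Write $\mathfrak g$ for the right-invariant fields.

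**Step 1: the isotropy map.** Left translation makes the space of vector fields a rational $G$-module, with differential $-\operatorname{ad}$. Hence $\mathfrak d$ is $G$-stable. Let $\mathfrak d_g$ be the subalgebra of fields vanishing at $g$. Then
$$\mathfrak d=\mathfrak g\oplus\mathfrak d_g,\qquad \mathfrak d_g=g\cdot\mathfrak d_e .$$
Consider the morphism $s:G\to\operatorname{Gr}(\mathfrak d)$, $g\mapsto\mathfrak d_g$. (For Poisson groups this is essentially Drinfeld's map to Lagrangian subalgebras; see [EL].) Its fibres are the cosets $gM$, where $M$ is the stabilizer of $\mathfrak d_e$.

For $\xi\in\mathfrak d$, let $\hat\xi$ be the field on the Grassmannian induced by $-\operatorname{ad}\xi$. Given $g$, write $\xi=b+\eta$ with $b\in\mathfrak g$ and $\eta\in\mathfrak d_g$. We obtain two facts.

- The map $s$ sends $\xi(g)$ to $\hat\xi(s(g))$. For $b$ this is equivariance, and for $\eta$ both sides vanish.
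- Right translation by $m\in M$ preserves $\xi$. Indeed, $b$ is right-invariant and $\eta$ vanishes at both $g$ and $gm$.

**Step 2: the image.** Let $L\subseteq GL(\mathfrak d)$ be the smallest closed subgroup whose Lie algebra contains $\operatorname{ad}\mathcal D$. A closed subset of the Grassmannian is stable if and only if it is $L$-stable, because the Lie algebra of its stabilizer consists of the elements tangent to it.

Thus $\overline{s(V)}$ is $L$-stable. It has no nonconstant invariant rational function, since $V$ is rational. By Rosenlicht's theorem it has a dense open orbit $O$. Put $V'=V\cap s^{-1}(O)$, a dense open subset of $V$.

**Step 3: the fibres.** We use a standard argument from differential Galois theory. Choose a minimal nonempty stable closed subset $X$ of $V'$. The translates $Xm$, for $m\in M$, are minimal stable closed subsets of $s^{-1}(O)$. Any two are therefore equal or disjoint. Let $M'$ be the stabilizer of $X$ in $M$.

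The closure of $s(X)$ is $L$-stable and meets $O$. So $s(X)$ contains a dense open subset $O'$ of $O$. Every $x\in V\cap s^{-1}(O')$ then lies in exactly one translate $Xm$. Put $f(x)=M'm\in M'\backslash M$.

The graph of $f$ is constructible. As the characteristic is zero, $f$ is a morphism on a dense open subset of $V$. Its fibres are stable, so rational functions pulled back by $f$ are killed by $\mathcal D$. Hence $f$ is constant on this open set.

It follows that $V'\subseteq Xm$ for some $m$, and minimality gives equality. So every proper stable closed subset of $V$ lies in the stable closed set $V\setminus V'$. ∎

**Proof of Corollary A1.** Write a vector field as $x\mapsto u(x)x$, with $u:G\to\operatorname{Lie}G$. Its pullback by left translation by $g$ corresponds to $h\mapsto\operatorname{Ad}_g^{-1}u(gh)$.

(1) A twisted $D$-group is given by a field $\xi$ satisfying
$$u(gh)=u(g)+a(g)\operatorname{Ad}_gu(h)$$
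for a character $a$. Thus $\mathfrak g+k\xi$ is $G$-stable, and hence is a Lie algebra. Multiplicative fields are the case $a=1$, and they normalize $\mathfrak g$. The normalizer of $\mathfrak g$ among all vector fields is finite-dimensional. Indeed, on each component, an element of it is determined by its action on $\mathfrak g$ and its value at one point. Theorem A applies in both cases.

(2) The Poisson bivector corresponds to a map $\pi:G\to\Lambda^2\operatorname{Lie}G$ with $\pi(gh)=\pi(g)+\operatorname{Ad}_g\pi(h)$. The dressing fields $u_\lambda=\iota_\lambda\pi$, for $\lambda\in(\operatorname{Lie}G)^*$, form a Lie algebra [LW]. They generate the same sheaf of modules as the Hamiltonian fields. Since
$$\operatorname{Ad}_g^{-1}u_\lambda(gh)=\operatorname{Ad}_g^{-1}u_\lambda(g)+u_{\lambda\circ\operatorname{Ad}_g}(h),$$
the span of these fields and $\mathfrak g$ is $G$-stable. It is therefore a Lie algebra, and Theorem A applies. ∎

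## 3. Moeglin's theorem over a differential field

Let a Lie algebra $\mathfrak d$ act by derivations on an associative $k$-algebra $E$. A proper stable ideal $\mathfrak p$ is *$\mathfrak d$-prime* if, for stable ideals $U,V$, the inclusion $UV\subseteq\mathfrak p$ forces $U\subseteq\mathfrak p$ or $V\subseteq\mathfrak p$.

Call $E$ *$\mathfrak d$-rational* if $0$ is $\mathfrak d$-prime and every equivariant bimodule map from a nonzero stable ideal to $E$ is multiplication by an element of $k$.

**Proposition 3.1.** *Let $E$ be $\mathfrak d$-rational, with a stable central subfield $K\supseteq k$. Suppose that $E$ is generated over $K$ by a stable Lie subalgebra $\mathfrak l$ of finite dimension over $K$. Then the nonzero $\mathfrak d$-prime ideals of $E$ have nonzero intersection.*

*Proof.* Rationality gives $K^{\mathfrak d}=k$. So the finite-dimensional $K$-spaces with a $\mathfrak d$-action satisfying the Leibniz rule form a Tannakian category over $k$. Since $k$ is algebraically closed, the Tannakian subcategory generated by $\mathfrak l$ is equivalent to $\operatorname{Rep}\Gamma$ for an affine algebraic group $\Gamma$ [De, 6.20].

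The algebra $E$ is an ind-object of this subcategory. It corresponds to an algebra $E_0$ with a rational $\Gamma$-action, generated by a finite-dimensional Lie algebra over $k$. The equivalence preserves stable ideals, their products and intersections, and equivariant bimodule maps.

In particular, $0$ is $\Gamma$-prime in $E_0$. An invariant element of the extended centroid defines an equivariant bimodule map on its ideal of denominators, so it lies in $k$. Thus $0$ is $\Gamma$-rational in the sense of Lorenz.

We now use two theorems of Lorenz, which extend work of Moeglin–Rentschler and Vonessen.

- Every $\Gamma$-rational ideal equals $\bigcap_{\gamma\in\Gamma}\gamma Q$ for some rational prime $Q$ [Lo1, Theorem 1].
- This intersection is locally closed among the $\Gamma$-primes if and only if $Q$ is locally closed [Lo2, Theorem 1].

As $E_0$ is a quotient of an enveloping algebra, its rational primes are locally closed [Moe, IS]. The conclusion follows. ∎

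## 4. A classical description of Yetter–Drinfeld modules

In §§4–6, $H$ and $C$ are as in Theorem B.

### 4.1. The filtration of $H$

Put $H_0=C$ and $H_n=\Delta^{-1}(C\otimes H+H\otimes H_{n-1})$. Since $C$ is a Hopf subalgebra containing the coradical, this is an exhaustive Hopf algebra filtration; see [Mon, §5.2]. For $C=k$ the next lemma is due to Zhuang [Zh].

**Lemma 4.1.** *The algebra $\operatorname{gr}H$ is a commutative affine domain.*

*Proof.* For $h\in H_n$ and $x\in C$ we have $hx=(h_{(1)}\cdot x)h_{(2)}$. Since $C$ is normal and acts trivially on itself, $hx-xh\in H_{n-1}$. So $C$ is central in $\operatorname{gr}H$.

Let $x,y\in\operatorname{gr}H$ be homogeneous of positive degrees with sum $n$. By induction on $n$, the components of $\Delta[x,y]=[\Delta x,\Delta y]$ of bidegree $(i,n-i)$ vanish for $0<i<n$. A representative $z\in H_n$ of $[x,y]$ therefore satisfies $\Delta z\in C\otimes H+H\otimes H_{n-2}$. Hence $z\in H_{n-1}$, and $[x,y]=0$.

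The Hopf projection onto $C$ gives an algebra isomorphism $\operatorname{gr}H\cong C\otimes B$, where $B$ is a commutative graded Hopf algebra with $B_0=k$. By the Hopf–Leray theorem, $B$ is a polynomial algebra. It has finitely many variables because $\operatorname{GKdim}\operatorname{gr}H\le\operatorname{GKdim}H$. ∎

Consequently $H$ is an affine noetherian domain with bijective antipode. It satisfies the Nullstellensatz [Qu, Du]. So locally closed primes are primitive, and primitive ideals are rational [BG, II.7.15]. It remains to prove that rational primes are locally closed.

### 4.2. A symmetric tensor structure

The following construction adapts ideas of Etingof–Kazhdan [EK], Ševera [Se] and Pulmann–Ševera [PS]. A filtration replaces the formal parameter.

Let $\mathcal Y$ be the category of countable-dimensional left Yetter–Drinfeld (YD) modules $M$ over $H$ with an exhaustive filtration $0=M_{-1}\subseteq M_0\subseteq\cdots$ such that
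$$m_{(-1)}\otimes m_{(0)}\in\sum_iH_i\otimes M_{n-i},\qquad h\cdot m-\varepsilon(h)m\in M_{n+j-1}$$
for $m\in M_n$ and $h\in H_j$. Morphisms are filtered YD maps. This category is closed under finite sums, tensor products, submodules and quotients.

Write $\alpha$ for its usual associativity constraint. Its braiding is
$$c(m\otimes m')=m_{(-1)}\cdot m'\otimes m_{(0)}.$$
Let $A$ denote $H$ with the adjoint action and the coaction $\Delta$. By Lemma 4.1 it belongs to $\mathcal Y$. Its multiplication $\mu$ is a morphism, and $\mu c=\mu$.

For filtered linear maps, write $f\equiv g$ if $f-g$ lowers the filtration. Then $c\equiv\text{flip}$. Hence the $r$-th power of the augmentation ideal of a pure braid group algebra lowers the filtration by $r$. The completed pure braid group algebras therefore act on tensor products in $\mathcal Y$, each series being finite on each vector.

Fix a rational Drinfeld associator $\Phi(x,y)$. It is a noncommutative power series that equals $1$ when $x$ and $y$ commute. We use the theorem that **$\Phi$ defines an isomorphism from the completed operad of parenthesized braids to that of parenthesized chord diagrams** ([Dr]; see [BN, §3] and [Fr, Chapter 10]).

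Applying the inverse isomorphism to $\mathcal Y$ gives a *symmetric* monoidal structure $(\alpha^\circ,c^\circ)$, with the same tensor product and unit. It has the following properties.

- The natural endomorphism $t=\log c^2$ is symmetric with respect to $c^\circ$. It is additive in each argument: $t_{M\otimes M',M''}=t_{13}+t_{23}$.
- We have
$$\alpha=\alpha^\circ\,\Phi(t_{12},t_{23}),\qquad c=c^\circ e^{t/2}.\tag{4.1}$$
- The maps $\alpha^\circ,c^\circ$ differ from $\alpha,c$ by series of pure braids with augmentation $1$.

In particular, $\alpha^\circ\equiv\alpha$, $c^\circ\equiv c$ and $t\equiv0$.

Iterated multiplication in $A$ is invariant under braids. So $A$ is a commutative algebra for the symmetric structure, and $\mu t=0$. Pure braids also fix tensor products of coinvariants. So the coinvariants functor $M\mapsto M^{co}$ is lax symmetric monoidal, and $t$ vanishes on $M^{co}\otimes M'^{co}$.

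It follows that $\omega(M)=(A\otimes M)^{co}$ is lax symmetric monoidal. We identify $M$ with $\omega(M)$ by the bijection
$$\theta(m)=S(m_{(-1)})\otimes m_{(0)},$$
whose inverse is $\varepsilon\otimes1$. The monoidal structure of $\omega$ becomes a natural linear map $J:M\otimes M'\to M\otimes M'$. It satisfies $J\equiv\mathrm{id}$, so it is bijective. It fixes tensor products of coinvariants.

Use $J$ to identify every bracketed tensor product in $\mathcal Y$ with the ordinary tensor product of vector spaces. We call this the **classical picture**. In it, $\alpha^\circ$ is trivial, $c^\circ$ is the flip, and tensor products of morphisms are the usual ones.

The algebra $A$ becomes an ordinary commutative algebra $R$, with product $\mu J$. Since $\operatorname{gr}R=\operatorname{gr}H$, it is an affine domain. The map $\varepsilon:R\to k$ is a homomorphism, because it is induced on coinvariants by the morphism $\mu:A\otimes A\to A$ of commutative algebras in the symmetric category.

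### 4.3. Two formulas

Put $\rho=J^{-1}\theta:M\to R\otimes M$. This is a natural filtered injection whose image is the space of coinvariants of $A\otimes M$ in the classical picture. We claim that
$$(\varepsilon\otimes1)\rho=\mathrm{id}.\tag{4.2}$$

Multiplying the two copies of $A$ in the symmetric category gives a map $p:\omega(A\otimes M)\to\omega(M)$. The composite $pJ$ multiplies all three copies of $A$ in $(A\otimes A)^{co}\otimes(A\otimes M)^{co}$. Multiplying the first two copies first shows that $pJ=\varepsilon\otimes1$. The coinvariant element $\theta(m)\in A\otimes M$ corresponds to $1\otimes\theta(m)\in\omega(A\otimes M)$, and $p$ sends this to $\theta(m)$. This proves (4.2).

Next consider the morphism
$$\beta:(A\otimes M)\otimes(A\otimes M')\to A\otimes(M\otimes M'),$$
$$a\otimes m\otimes a'\otimes m'\mapsto a(m_{(-1)}\cdot a')\otimes m_{(0)}\otimes m'.$$
It is built from $\alpha$, $c$ and $\mu$. By (4.1), in the classical picture it has the form
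$$\beta=\mu_{13}\circ\Xi.\tag{4.3}$$
Here $\mu_{13}$ multiplies the two factors $R$, and $\Xi$ is a power series in the $t_{ij}$ with constant term $1$.

### 4.4. The group and the Lie algebra

**Proposition 4.2.** *The following hold in the classical picture.*

(a) *$R=k[G]$ for a connected affine algebraic group $G$ with identity $\varepsilon$. The group acts rationally and naturally on all objects, diagonally on tensor products, and by left translation on $R$.*

(b) *The action of $\mathfrak g=\operatorname{Lie}G$ extends to a natural action of a finite-dimensional Lie algebra $\mathfrak d\supseteq\mathfrak g$, obeying the Leibniz rule on tensor products. The operator $t$ is given by a symmetric invariant tensor in $\mathfrak d\otimes\mathfrak d$.*

(c) *A subspace of an object is $\mathfrak d$-stable if and only if it is a YD submodule. The map $J$ preserves tensor products of such subspaces.*

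(d) *The set $N=\{x\in G:x|_{R_0}=\varepsilon\}$ is a normal unipotent subgroup. Let $\mathfrak d_-$ be the subalgebra of elements of $\mathfrak d$ that lower the filtration on every object. Then $\mathfrak d_-$ contains $\mathfrak n=\operatorname{Lie}N$ and acts nilpotently on $\mathfrak d$, and $t$ maps to zero in $(\mathfrak d/\mathfrak d_-)^{\otimes2}$.*

*Proof.* (a) Multiplying the $R$-components of $\rho(m)$ and $\rho(m')$ gives a coinvariant element that $\varepsilon\otimes1$ sends to $m\otimes m'$. By (4.2), this element is $\rho(m\otimes m')$. Also $\rho(m)=1\otimes m$ if $m$ is coinvariant.

For a commutative algebra $B$, let $G(B)$ be the monoid of natural $B$-linear endomorphisms of the spaces $B\otimes M$ that respect tensor products and fix coinvariants. Each homomorphism $x:R\to B$ gives an element $\gamma_x=(x\otimes1)\rho$ of $G(B)$.

Any $\gamma\in G(B)$ fixes $\rho(m)$. Applying $\varepsilon\otimes1$ to this equality gives
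$$\gamma\circ\gamma_{\varepsilon\gamma}=\mathrm{id},$$
where $\varepsilon\gamma$ is regarded as a homomorphism $R\to B$. So $G(B)$ is a group, and $\gamma=\gamma_{\varepsilon\gamma^{-1}}$.

The map $x\mapsto\gamma_x$ is also injective. Indeed, $\varepsilon\gamma_x=x\circ(1\otimes\varepsilon)\rho$, and $(1\otimes\varepsilon)\rho\equiv S$ is bijective. Thus $R$ represents $G$. For $f\in R$ we have $f(\gamma)=\varepsilon(\gamma^{-1}f)$, so $G$ acts on $R$ by left translation. It is connected because $R$ is a domain. Since $\rho$ is filtered, $G$ preserves all filtrations.

(b) Let $\mathfrak L$ be the Lie algebra of natural linear endomorphisms obeying the Leibniz rule on tensor products. It contains $\mathfrak g$. Choose a basis $\xi_i$ of $\mathfrak g$.

By additivity and naturality of $t$, the map $(\varepsilon\otimes1)t:R\otimes M\to M$ is a derivation at $\varepsilon$ in its first argument. Hence
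$$(\varepsilon\otimes1)t(f\otimes m)=\sum_i\varepsilon(\xi_if)\,\eta_i(m)\tag{4.4}$$
for natural maps $\eta_i$. Additivity in the second argument gives $\eta_i\in\mathfrak L$.

The operator $t_{13}+t_{14}+t_{23}+t_{24}$ kills $\rho(m)\otimes\rho(m')$, since both factors are coinvariant. Apply $\varepsilon$ to factors $1$ and $3$. The $t_{13}$ term vanishes because $\mu t=0$. The $t_{24}$ term gives $t(m\otimes m')$. By (4.4) and $G$-invariance of $\rho(m)$, the $t_{14}$ term gives $-\sum\xi_im\otimes\eta_im'$. The $t_{23}$ term is symmetric to it. Therefore
$$t=\sum_i(\xi_i\otimes\eta_i+\eta_i\otimes\xi_i).\tag{4.5}$$

Any finite-dimensional subspace of $\mathfrak L$ acts faithfully on some object. So a tensor in $\mathfrak L\otimes\mathfrak L$ is determined by its action. Since $t$ acts by morphisms, it is $\mathfrak L$-invariant. The smallest subspace $\mathfrak s$ with $t\in\mathfrak s\otimes\mathfrak s$ is therefore a finite-dimensional ideal of $\mathfrak L$. Put $\mathfrak d=\mathfrak g+\mathfrak s$.

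(c) YD submodules are stable by naturality. For the converse, a direct calculation in the original tensor structure gives $\beta(\theta m\otimes\theta m')=\theta(m\otimes m')$. By (4.2) and (4.3), this says
$$J^{-1}(m\otimes m')=(\varepsilon\otimes1\otimes\varepsilon\otimes1)\,\Xi\,(\rho m\otimes\rho m').$$

Let $U,U'$ be $\mathfrak d$-stable. They are $G$-stable, so $\rho(U)\subseteq R\otimes U$, and likewise for $U'$. The formula shows that $J^{-1}$ preserves $U\otimes U'$. So does $J=\sum_{r\ge0}(1-J^{-1})^r$.

Hence $\theta(U)=J\rho(U)\subseteq A\otimes U$, and $U$ is a subcomodule. By (4.1), $c$ maps $A\otimes U$ into $U\otimes A$. Since $(1\otimes\varepsilon)c(h\otimes u)=h\cdot u$, the space $U$ is also an $H$-submodule.

(d) By normality, $R_0=C$ is a YD submodule of $A$. It is therefore stable under $G$ and $\mathfrak d$. For $x:R\to B$ we have the implications
$$x|_{R_0}=\varepsilon\ \Longrightarrow\ \gamma_x\equiv\mathrm{id}\text{ on all objects}\ \Longrightarrow\ \gamma_x|_{R_0}=\mathrm{id}\ \Longrightarrow\ x|_{R_0}=\varepsilon.$$
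The first uses (4.2) and the inclusion $\rho(M_n)\subseteq R_0\otimes M_n+R\otimes M_{n-1}$. The last uses $x=\varepsilon\gamma_x^{-1}$.

Thus $N$ is the kernel of the action on $R_0$, and it acts unipotently on the faithful module $R$. Taking $B$ to be the dual numbers gives
$$\mathfrak n=\{\xi\in\mathfrak g:\varepsilon(\xi R_0)=0\}\subseteq\mathfrak d_-.$$

Choose the basis so that $\xi_1,\dots,\xi_r$ span $\mathfrak n$. There are $f_j\in R$ with $\varepsilon(\xi_if_j)=\delta_{ij}$, and with $f_j\in R_0$ for $j>r$. By (4.4), $\eta_j$ raises filtration degree by at most $\deg f_j-1$. So every summand in (4.5) has a factor that lowers the filtration. This proves the assertion about $t$.

Finally, let $\mathfrak d_{\le q}$ consist of the elements that raise degree by at most $q$ on every object. These subspaces exhaust $\mathfrak d$ and have zero intersection. Since $\mathfrak d$ is finite-dimensional and $[\mathfrak d_-,\mathfrak d_{\le q}]\subseteq\mathfrak d_{\le q-1}$, the action of $\mathfrak d_-$ is nilpotent. ∎

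From now on, *stable* means $\mathfrak d$-stable.

## 5. A filtration generated in weights at most two

**Lemma 5.1.** *There are ideals $\mathfrak i\subseteq\mathfrak j$ of $\mathfrak d$ such that*
$$\mathfrak jR_0=0,\qquad[\mathfrak j,\mathfrak j]\subseteq\mathfrak i,\qquad[\mathfrak j,\mathfrak i]=0,$$
$$t\in\mathfrak i\otimes\mathfrak d+\mathfrak d\otimes\mathfrak i+\mathfrak j\otimes\mathfrak j.\tag{5.1}$$

*Proof.* The inverse of $t$ is a nondegenerate $\mathfrak d$-invariant symmetric form on $\mathfrak s$. By Proposition 4.2(d), the subalgebra $\mathfrak s_-=\mathfrak s\cap\mathfrak d_-$ is coisotropic, meaning that it contains its orthogonal. It lies in the ideal $\mathfrak v=\{x\in\mathfrak s:xR_0=0\}$. So $\mathfrak v^\perp$ is an isotropic $\mathfrak d$-submodule.

Choose a maximal isotropic $\mathfrak d$-submodule $\mathfrak i\supseteq\mathfrak v^\perp$, and put $\mathfrak j=\mathfrak i^\perp\subseteq\mathfrak v$. Then (5.1) holds by linear algebra. Invariance of the form gives $[\mathfrak j,\mathfrak i]=0$.

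It remains to show that $\mathfrak q=\mathfrak j/\mathfrak i$ is abelian. It has no nonzero isotropic submodule, so every submodule is nondegenerate. Hence $\mathfrak q$ is an orthogonal direct sum of minimal submodules, each of which is an ideal. Each is abelian or semisimple, because derivations preserve radicals and derived algebras.

Suppose a summand $\mathfrak q_1\neq0$ is semisimple. The image of $\mathfrak s_-\cap\mathfrak j$ in $\mathfrak q$ is coisotropic, and so is its projection to $\mathfrak q_1$. This projection has dimension at least $\frac12\dim\mathfrak q_1$. But it is a subalgebra of ad-nilpotent elements, so it lies in the nilradical of a Borel subalgebra. That nilradical has dimension less than $\frac12\dim\mathfrak q_1$, a contradiction. ∎

Define stable subspaces $W_0\subseteq W_1\subseteq W_2$ of $R$ by
$$W_0=R^{\mathfrak j},\qquad W_1=\{f:\mathfrak if=0,\ \mathfrak jf\subseteq W_0\},\qquad W_2=\{f:\mathfrak if\subseteq W_0,\ \mathfrak jf\subseteq W_1\}.$$

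**Lemma 5.2.** *There is a connected closed subgroup $N'\subseteq N$ such that the fields in $\mathfrak j$ span the tangent spaces of the cosets $gN'$. The variety $Y=G/N'$ is affine, and $W_0=k[Y]$. The $W_0$-modules $W_1,W_2$ are finitely generated, and $W_2$ generates $R$ as an algebra.*

*Proof.* The fields in $\mathfrak j$ kill $R_0$, so they are tangent to $N$. The ideal $\mathfrak j$ acts trivially on the factors of $\mathfrak d\supseteq\mathfrak j\supseteq\mathfrak i\supseteq0$, and $\mathfrak n$ acts nilpotently on them. Thus $\mathfrak n+\mathfrak j$ restricts to a nilpotent Lie algebra $\mathfrak u$ of vector fields on $N$.

Let $\tilde N\supseteq N$ be the unipotent group with Lie algebra $\mathfrak u$. Let $\tilde N_e$ be the subgroup corresponding to the fields vanishing at $e$. The orbit map $N\to\tilde N/\tilde N_e$ is injective and has open image. The image is also closed, since orbits of unipotent groups on affine varieties are closed. So this map is an isomorphism.

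It identifies the two actions of $\mathfrak u$. Indeed, they agree on $\mathfrak n$, and at $g\in N$ both have isotropy algebra $\operatorname{Ad}_g\mathfrak u_e$, which is a complement to $\mathfrak n$.

Thus $\mathfrak j$ integrates to a unipotent group acting on $N$ and normalized by left translations. Let $N'$ be its orbit through $e$. This is closed and connected. For $g\in N'$ we have $gN'=N'$, so it is a subgroup. Left translation by $G$ preserves the images of $\mathfrak i$ and $\mathfrak j$ among vector fields. This gives the assertion about tangent spaces, and hence $W_0=k[G/N']$. The variety $Y$ is affine because it is a bundle over the affine group $G/N$ with affine fibre $N/N'$.

Define $W_n(N')\subseteq k[N']$, for $n\le2$, by the same conditions as $W_n$. These spaces are stable under left translation by $N'$. They are finite-dimensional, because their elements are killed by any three fields from $\mathfrak j$ and are determined by their iterated $\mathfrak j$-derivatives at $e$.

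Let $\mathfrak j_e\subseteq\mathfrak j$ be the isotropy algebra at $e$. Choose a complement $\mathfrak c_1$ to $\mathfrak i+\mathfrak j_e$ in $\mathfrak j$, and a complement $\mathfrak c_2$ to $\mathfrak i\cap\mathfrak j_e$ in $\mathfrak i$. Then
$$\mathfrak c_1\times\mathfrak c_2\to N',\qquad(p,q)\mapsto\exp(p+q)\,e$$
is an isomorphism. Use the formula $\exp x\exp y=\exp(x+y+\frac12[x,y])$. It shows that a field in $\mathfrak j$ sends the $p$-coordinates to constants and the $q$-coordinates to affine functions of $p$. A field in $\mathfrak i$ kills the $p$-coordinates and sends the $q$-coordinates to constants. So all coordinates lie in $W_2(N')$, and this space generates $k[N']$.

A function $f\in R$ lies in $W_n$ exactly when $x\mapsto f(gx)$ lies in $W_n(N')$ for every $g\in G$. Thus $W_n$ is the module of sections of the vector bundle $G\times^{N'}W_n(N')$ on $Y$, and it is finitely generated. Likewise $R$ is the algebra of sections of $G\times^{N'}k[N']$. As $Y$ is affine, the surjection $\operatorname{Sym}W_2(N')\to k[N']$ gives a surjection $\operatorname{Sym}_{W_0}W_2\to R$. ∎

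For general $n$, let $W_n$ be the span of products of elements of $W_0,W_1,W_2$ of total weight at most $n$, with $W_n=0$ for $n<0$. This agrees with the previous definition for $n\le2$. It is an exhaustive stable algebra filtration of $R$, and
$$\mathfrak jW_n\subseteq W_{n-1},\qquad\mathfrak iW_n\subseteq W_{n-2}.$$
Give tensor powers of $R$ the total weight filtration. By (5.1), **every $t_{ij}$ lowers weight by at least $2$.**

## 6. Proof of Theorem B

Let $P$ be a rational prime of $H$, and put $\Lambda=H/P$. Every bimodule map from a nonzero ideal of $\Lambda$ to $\Lambda$ is multiplication by a central element of the Goldie quotient ring, hence by a scalar. We must show that the nonzero primes of $\Lambda$ have nonzero intersection.

### Step 1. An algebra $T$ that records the ideals of $\Lambda$

Give $A\otimes A$ the braided tensor product multiplication $(1\otimes\mu)\beta$. The map $a\otimes b\mapsto ab_{(1)}\otimes b_{(2)}$ identifies this algebra with the ordinary tensor product algebra $H\otimes H$. The coaction becomes $\Delta\otimes1$, and the action becomes
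$$h\cdot(x\otimes y)=h_{(1)}xS(h_{(4)})\otimes h_{(2)}yS(h_{(3)}).$$
Thus $T=H\otimes\Lambda$ is a quotient algebra of $A\otimes A$ in $\mathcal Y$. The map $\varepsilon\otimes1:T\to\Lambda$ intertwines the action on $T$ with the adjoint action on $\Lambda$.

For every ideal $\mathfrak a$ of $\Lambda$, the ideal $H\otimes\mathfrak a$ is a YD submodule. Conversely, let $X$ be a YD submodule that is a left or right ideal of $T$, and put $\mathfrak a=(\varepsilon\otimes1)X$. Being a subcomodule, $X$ lies in $H\otimes\mathfrak a$. The identities $S(x_{(1)})x_{(2)}=\varepsilon(x)=x_{(2)}S^{-1}(x_{(1)})$ give $1\otimes\mathfrak a\subseteq X$. Hence $X=H\otimes\mathfrak a$.

The one-sided ideal $\mathfrak a$ is stable under the adjoint action. It is therefore two-sided, because
$$yS(h)=S(h_{(1)})(h_{(2)}\cdot y),\qquad hy=(h_{(1)}\cdot y)h_{(2)}.\tag{6.1}$$

By Proposition 4.2(c), each stable subspace $U\subseteq T$ thus determines an ideal $\langle U\rangle$ of $\Lambda$, with
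$$TU=UT=H\otimes\langle U\rangle,\qquad\langle UV\rangle=\langle U\rangle\langle V\rangle.\tag{6.2}$$

### Step 2. The product in the classical picture

Let $*$ be the multiplication of $T$ composed with $J$. The Lie algebra $\mathfrak d$ acts by derivations of $*$, and $1$ is a unit for it. For stable subspaces we have $U*V=UV$.

The product $*$ need not be associative. By (4.1),
$$(x*y)*z=\sum x'*(y'*z'),\quad\text{where}\quad\sum x'\otimes y'\otimes z'=\Phi(t_{12},t_{23})(x\otimes y\otimes z).\tag{6.3}$$

In the classical picture, $T$ is a quotient of $R\otimes R$. Let $W_nT$ be the image of $W_n(R\otimes R)$. By (4.3), the product $*$ on $R\otimes R$ differs from the commutative product by terms of weight at least $2$ lower. Together with Lemma 5.2, this gives three facts.

- $Z=W_0T$ is a quotient of the commutative algebra $k[Y\times Y]$.
- $\operatorname{gr}^WT$ is a commutative associative algebra, generated over $Z$ in weights $1$ and $2$. Its graded pieces are finitely generated $Z$-modules.
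- For $x\in W_mT$ and $y\in W_nT$,
$$x*y-y*x\in W_{m+n-2}T.\tag{6.4}$$

### Step 3. The algebra of invariants

Put $E=T^{\mathfrak i}$. This subspace is stable, is closed under $*$, and contains $W_1T$.

On $E\otimes E$, the tensor $t$ acts through $(\mathfrak j/\mathfrak i)^{\otimes2}$. Since $\mathfrak j/\mathfrak i$ is abelian, $t_{12}$ and $t_{23}$ commute on $E^{\otimes3}$. By (6.3), **$(E,*)$ is associative**. We always give $E$ this product.

By (5.1), $t$ vanishes on $Z\otimes E$. Hence
$$(z*u)*x=z*(u*x)\qquad(z\in Z,\ u\in E,\ x\in T).\tag{6.5}$$
In particular, $T$ is a $Z$-module, and each $W_nT$ is finitely generated.

**The subalgebra $Z$ is central in $E$.** Let $\iota_1,\iota_2:A\to T$ come from the two factors of $A\otimes A$. The formulas in Step 1 give
$$x\,\iota_1(a)=\iota_1(x_{(-1)}\cdot a)\,x_{(0)},\qquad\iota_2(a)\,x=(a_{(1)}\cdot x)\,\iota_2(a_{(2)}).$$
These say that the relevant products are unchanged by applying $c$. On $W_0\otimes E$ and $E\otimes W_0$ we have $t=0$, so there $c$ is the flip in the classical picture. Thus $\iota_1(W_0)$ and $\iota_2(W_0)$ are central in $E$. Their products span $Z$.

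### Step 4. Transfer of primeness and rationality

For a prime $Q$ of $\Lambda$, put $Q^c=(H\otimes Q)\cap E$. By (6.2), this is a $\mathfrak d$-prime ideal of $E$. In particular, $0$ is $\mathfrak d$-prime. If $Q\ne0$, then $Q^c\ne0$, because $\mathfrak i$ kills a nonzero element of least weight in $H\otimes Q$.

**The algebra $E$ is $\mathfrak d$-rational.** Let $\varphi:U\to E$ be an equivariant bimodule map from a nonzero stable ideal. Its graph is stable in $T\oplus T$, so $\varphi$ is a YD map by Proposition 4.2(c).

For $u,v\in U$ we have $\varphi(u)*v=u*\varphi(v)$. The map $J$ is bijective on the tensor square of the graph and commutes with the projections. Therefore
$$\varphi(u)v=u\varphi(v)$$
holds for the original product of $T$.

Define $\tilde\varphi:TU\to T$ by $\sum x_iu_i\mapsto\sum x_i\varphi(u_i)$. To see that it is well defined, suppose $\sum x_iu_i=0$. Then $\sum x_i\varphi(u_i)$ annihilates $U$ on the left, and hence annihilates $UT=H\otimes\langle U\rangle$. It is zero because $\Lambda$ is prime.

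The map $\tilde\varphi$ is left $T$-linear and is a YD map. It preserves coinvariants, so it equals $1\otimes\psi$ for a left $\Lambda$-linear map $\psi:\langle U\rangle\to\Lambda$. Applying $\varepsilon\otimes1$ shows that $\psi$ commutes with the adjoint action. By (6.1), it is also right linear. Hence $\psi$ is a scalar, and so is $\varphi$.

### Step 5. Localization

Let $\mathfrak p$ be a $\mathfrak d$-prime of $E$. Since $Z$ is central, $\mathfrak p\cap Z$ is $\mathfrak d$-prime. The finitely many minimal primes over it are stable, as the characteristic is zero, and some product of them lies in $\mathfrak p\cap Z$. So $\mathfrak p\cap Z$ is prime.

Moreover, $E/\mathfrak p$ is torsion-free over $Z/(\mathfrak p\cap Z)$. Indeed, let $X$ be the torsion submodule of the image of $E\cap W_nT$. It is finitely generated. It is stable, because $zx=0$ implies $z^2\xi(x)=0$ for $\xi\in\mathfrak d$. Its annihilator in $Z$ is thus a stable ideal not contained in $\mathfrak p$. Since $\mathfrak p$ is $\mathfrak d$-prime, $X=0$.

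Taking $\mathfrak p=0$, we see that $Z$ is a domain and that $E$ embeds in $E_K=K\otimes_ZE$, where $K=\operatorname{Frac}Z$. If $\mathfrak p\cap Z=0$, then $K\mathfrak p$ is a $\mathfrak d$-prime of $E_K$ whose intersection with $E$ is $\mathfrak p$.

The algebra $E_K$ is again $\mathfrak d$-rational. Given an equivariant bimodule map $\varphi:U\to E_K$, apply Step 4 to the stable ideal $\{u\in U\cap E:\varphi(u)\in E\}$, which spans $U$ over $K$. In particular, $K^{\mathfrak d}=k$.

### Step 6. $E_K$ is a quotient of an enveloping algebra

By (6.4), the space $\mathfrak l=K\otimes_Z(E\cap W_2T)$ is a stable Lie subalgebra of $E_K$. It has finite dimension over $K$. We show that it generates $E_K$. Let $E'$ be the subalgebra of $E$ generated by $E\cap W_2T$.

The map
$$\partial:W_2T\to Z\otimes\mathfrak i^*,\qquad(\partial x)(\xi)=\xi x,$$
is $Z$-linear with kernel $E\cap W_2T$. Choose $y_1,\dots,y_r\in W_2T$ whose images form a $K$-basis of the span of $\operatorname{im}\partial$. Then $K\otimes_Z\operatorname{gr}^WT$ is generated by the weight-one classes of $W_1T\subseteq E'$ and the weight-two classes of $E\cap W_2T$ and of the $y_j$.

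For each multi-index $\nu$, fix an ordering and a bracketing of the $*$-monomial $y^\nu$. By (6.5), $T'=\sum_\nu E'*y^\nu$ is a $Z$-submodule. The preceding paragraph shows that every $x\in W_nT$ has a multiple $z*x\in T'+W_{n-1}T$ with $0\neq z\in Z$. By induction on $n$, the module $T/T'$ is torsion.

Given $x\in E$, we can therefore write
$$z*x=\sum_\nu u_\nu*y^\nu,\qquad0\ne z\in Z,\quad u_\nu\in E'.$$
Suppose that the largest $|\nu|$ with $u_\nu\ne0$ is $p>0$. Every $\xi\in\mathfrak i$ kills $E$ and sends each $y_j$ into $Z$. Applying $\xi^p$ and the Leibniz rule gives
$$0=p!\sum_{|\nu|=p}u_\nu\prod_j(\xi y_j)^{\nu_j}\quad\text{in }E.$$
This is a polynomial identity in $\xi$. The linear forms $\partial y_j$ are independent over $K$, so their monomials are too. Hence all $u_\nu$ with $|\nu|=p$ vanish, a contradiction.

Thus $z*x\in E'$, and $\mathfrak l$ generates $E_K$. By Proposition 3.1, after clearing a denominator, there is an element $0\ne u\in E$ lying in every nonzero $\mathfrak d$-prime of $E_K$.

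### Step 7. Conclusion

Let $V_0\subseteq Y\times Y$ be the irreducible variety with coordinate ring $Z$. Its preimage $V\subseteq G\times G$ is irreducible, since $N'$ is connected.

The image of $\mathfrak d\oplus\mathfrak d$ is a finite-dimensional Lie algebra of vector fields on $G\times G$ containing the right-invariant fields. Let $\mathcal D$ consist of the fields from the diagonal copy of $\mathfrak d$ and from $\mathfrak j\oplus\mathfrak j$. These fields are tangent to $V$. By Lemma 5.2, a rational function killed by $\mathfrak j\oplus\mathfrak j$ comes from $V_0$. Hence $k(V)^{\mathcal D}=K^{\mathfrak d}=k$.

By Theorem A, the union of the preimages of the proper stable subvarieties of $V_0$ is not dense in $V$. Its closure is stable under $N'\times N'$, so it is the preimage of a proper closed subset of $V_0$. Thus some $0\ne z\in Z$ lies in every nonzero stable prime of $Z$.

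Now let $Q$ be a nonzero prime of $\Lambda$. If $Q^c\cap Z\ne0$, then $z\in Q^c$. Otherwise $u\in KQ^c\cap E=Q^c$. In both cases the nonzero element $z*u$ lies in $H\otimes Q$. Therefore
$$0\ne z*u\in\bigcap_{Q\ne0}(H\otimes Q)=H\otimes\bigcap_{Q\ne0}Q .$$
So $P$ is locally closed. ∎

## 7. Consequences

**Proof of Corollary B1.** For (1), take $C=k$. Iterated Hopf Ore extensions of $k$ are connected and have finite GK dimension [BOZZ].

For (2), let $C$ be the subalgebra of coinvariants. Every simple $H$-comodule contains a nonzero vector that is coinvariant for the connected quotient. The matrix coefficients of this vector lie in $C$. So every simple subcoalgebra meets $C$ nontrivially, and hence lies in $C$. Theorem B applies.

For (3), we use [BL, Corollary 3.4]. It states that such smash products satisfy the DME whenever $H$ is prime and noetherian, has finite GK dimension, and satisfies the Nullstellensatz and the DME. These properties were proved above. ∎

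**Recovering Theorem B2 of [BLM].** Let $H=R[x;\sigma,\delta]$ be a Hopf Ore extension of a commutative affine Hopf domain $R$. By [BLM, Theorem C] and the counit axiom, we may assume that
$$\Delta x=a\otimes x+x\otimes b+w,$$
with $a,b$ group-like and $w\in R\otimes R$.

Suppose $\sigma=\mathrm{id}$. Degree in $x$ gives a coalgebra filtration, so the coradical lies in $R$. Also $x\cdot r=\varepsilon(x)r+\delta(r)b^{-1}$ for $r\in R$, so $R$ is normal. Theorem B applies.

Suppose $\sigma\ne\mathrm{id}$. Then $\sigma$ is translation by a nontrivial central element [BLM, §4.4]. It is therefore locally finite and has no fixed point. So $\sum g_i(f_i-\sigma f_i)=1$ for some $f_i,g_i\in R$. The identity $\delta(r)(f-\sigma f)=\delta(f)(r-\sigma r)$ then shows that $\delta$ is inner, and hence $H\cong R[x';\sigma]$. Every prime either contains the normal element $x'$ or extends to $R\#k\mathbb Z$. Corollary B1(3) therefore shows that rational primes are locally closed. The other implications follow from the Nullstellensatz, as in [BLM].
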